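\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Solvability and uniqueness for affine quadratic BSDEs]{Solvability and sharp uniqueness classes for quadratic BSDEs driven by matrix-valued affine processes, with an application to utility maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter constructed solutions to a class of quadratic BSDEs with jumps, driven by an affine process on the positive semidefinite matrices, from a generalized Riccati ODE. We prove that such a BSDE has a solution of linear growth if and only if the ODE does not explode, and that this solution is then unique. The quadratic part of the generator may be indefinite and the diffusion may be degenerate. Besides local Lipschitz conditions we need either monotonicity in the jump variable, or a bound on the jumps of the solution together with a logarithmic integral condition on the jump measure. For a family of linear equations the latter condition is also necessary for uniqueness. Without jumps we determine the optimal growth class, which is of T\"acklind type. As an application we characterize finiteness of the maximal power utility in multivariate Heston models.
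\end{abstract}

\maketitle

\section{Introduction}

The theory of BSDEs with quadratic generators began with the work of Kobylanski \cite{k00} on bounded terminal values, and it soon became a standard tool in utility maximization, see Hu et al.\ \cite{him05}. For unbounded terminal values uniqueness is delicate. Briand and Hu \cite{bh08} and Delbaen et al.\ \cite{dhr11} prove it for convex or concave generators under exponential moment conditions. Certain perturbations of such generators are covered in \cite{fht20,wzf24} and, most recently, in \cite{fht26}. Richou \cite{r12} and Briand and Richou \cite{br18} dispense with convexity for Brownian forward equations with Lipschitz coefficients, under growth restrictions on the data. In the presence of jumps one usually imposes a monotonicity condition in the jump variable, see \cite{bbp97,r06,bbk16}.

Richter \cite{r14} found a large class of quadratic BSDEs which can be solved explicitly. The forward process $X$ is affine with values in the cone $S_d^+$ of positive semidefinite matrices, and the terminal value is affine. Her main result, \cite[Theorem 3.3]{r14}, states that if a generalized Riccati ODE has a solution on $[0,T]$, then the BSDE has a unique solution, and that it is affine. Dro and Gnabeyeu \cite{dg26} recently extended the construction to affine Volterra processes. The proof in \cite{r14} verifies that the affine process solves the equation. It does not address uniqueness, which in fact fails for the notion of solution used there. Nor does it say what happens if the ODE explodes. The general results quoted above do not settle these questions. The generator may be an indefinite quadratic form, it need not be monotone in the jump variable, the jump intensity is unbounded, and the terminal value may have no exponential moment at all.

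In this paper we answer both questions. Theorem \ref{thm:main} shows that the BSDE has a solution of linear growth \emph{exactly} when the Riccati ODE does not explode, and that the affine solution is then the only one. There is no sign condition on the quadratic terms and no integrability condition on $Z$ beyond the definition of the stochastic integral. An equivalence of this type is known for exponential moments of affine processes, see Keller-Ressel and Mayerhofer \cite{km15}. In BSDE terms this is the special generator which the exponential transform linearizes.

One might hope that Theorem \ref{thm:main} holds for all Lipschitz jump coefficients without further hypotheses. This is false, even for bounded solutions of linear equations. What is needed in the non-monotone case is an integrability condition slightly weaker than an exponential moment of the jumps. Theorem \ref{thm:tails} shows that for pure jump branching processes with square integrable jumps this condition is necessary and sufficient. If $X$ is continuous, we show in Theorem \ref{thm:cont} that the growth $|Y|\le C\rho\,p(\rho)$, where $\rho$ measures the size of the forward process, defines a uniqueness class if and only if $\int^\infty dr/(rp(r))=\infty$. This is the analogue of T\"acklind's theorem \cite{t36} for the heat equation. For strictly convex generators the equivalence with the ODE needs no growth condition at all.

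\medskip

Our proofs combine the exponential change of variable of \cite{k00}, in its version with jumps (compare \cite{emn16}), with barriers that tend to zero pointwise. Barriers of this kind were used for Hamilton--Jacobi equations by Ishii \cite{i97} and by Da Lio and Ley \cite{dl06}. Their linearization rests on convexity, and \cite{dl06} points out the difficulty of the indefinite case. We avoid convexity by comparing a solution only with the affine one. Accordingly we do not obtain a comparison theorem for two arbitrary solutions.

Section \ref{sec:not} fixes the notation. Section \ref{sec:main} contains the main theorem, the continuous case and the counterexamples. Section \ref{sec:app} treats power utility maximization.

\section{Notation and properties of affine processes}\label{sec:not}

We write $M_d$, $S_d$, $S_d^+$ and $S_d^{++}$ for the real, symmetric, positive semidefinite and positive definite $d\times d$ matrices, and $\preceq$ for the order induced by $S_d^+$. For matrices of any size $\langle y,z\rangle=\Tr(y^\top z)$ and $\|z\|^2=\langle z,z\rangle$. For $x\in S_d^+$ we put $|x|=\Tr(x)$, so that $|\Tr(ux)|\le\|u\|\,|x|$. Integrals in $\xi$ extend over $S_d^+\setminus\{0\}$. The horizon $T>0$ is fixed, and the constant $C$ may change from line to line.

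Let $X$ be a conservative affine process on $S_d^+$ with admissible parameter set $(\alpha,b,\beta^{ij},m,\mu)$ in the sense of Cuchiero et al.\ \cite{cfmt11}, with deterministic initial value. We have $\alpha=\Sigma^\top\Sigma$ and $b\in S_d^+$. The jump measure $\mu^X$ of $X$ has compensator $\nu(X_{t-},d\xi)dt$, where
\[
\nu(x,d\xi)=m(d\xi)+M(x,d\xi),\qquad M(x,d\xi)=\Tr(x\bar\mu(d\xi)),
\]
and $\bar\mu(d\xi)=\mu(d\xi)/(\|\xi\|^2\wedge1)$ is an $S_d^+$-valued measure. We set $n=\nu(I_d,\cdot)$ and assume throughout:
\begin{itemize}
\item[\bf(A1)] $\int|\xi|\,n(d\xi)<\infty$.
\end{itemize}
For large jumps this is the hypothesis of \cite[Theorem 3.3]{r14}. For small jumps it is automatic if $d\ge2$, see \cite{m12}. Let $\tilde\mu$ be the compensated jump measure. By \cite[Theorem 2.6]{cfmt11} there is a matrix Brownian motion $W$ with
\begin{equation}\label{eq:X}
dX_t=(\bar b+\bar B(X_t))dt+\sqrt{X_t}\,dW_t\Sigma+\Sigma^\top dW_t^\top\sqrt{X_t}+\int\xi\,\tilde\mu(dt,d\xi).
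\end{equation}
Here $\bar b=b+\int\xi\,m(d\xi)$, and $\bar B$ is a linear map on $S_d$ with adjoint $\bar B^*$. As in \cite{r14} we also consider
\begin{equation}\label{eq:O}
dO_t=\sigma(t)\sqrt{X_t}\,d\hat Q_t+(o_1(t)+o_2(t)X_t)dt,\qquad O_0\in M_d,
\end{equation}
with continuous $\sigma,o_1,o_2:[0,T]\to M_d$. We assume that $\mathbf W=(W,\hat Q)$ is a $d\times2d$ Brownian motion. The filtration $(\mathcal F_t)$ is any filtration satisfying the usual conditions for which these statements hold.

We call a c\`adl\`ag adapted process $D$ an It\^o process if
\[
dD_t=-f^D_tdt+\langle Z^D_t,d\mathbf W_t\rangle+\int K^D_t(\xi)\,\tilde\mu(dt,d\xi),
\]
where $Z^D$ and $K^D$ are predictable and $\int_0^T(|f^D|+\|Z^D\|^2+\int|K^D|\,d\nu)\,dt<\infty$ a.s. Here and below $d\nu$ stands for $\nu(X_{t-},d\xi)$. Statements about $f^D,Z^D$ hold $dt\otimes\PP$-a.e., and statements about $K^D$ hold $d\nu\,dt\otimes\PP$-a.e.

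Growth is measured by the process
\[
\rho_t=|X_t|+\sqrt{1+\|O_t\|^2}\ \ge1 .
\]
By It\^o's formula it is an It\^o process with
\begin{equation}\label{eq:rho}
|f^\rho|\le C\rho,\qquad\|Z^\rho\|^2\le C\rho,\qquad K^\rho(\xi)=|\xi| .
\end{equation}
A predictable set which $\mu^X$ does not charge is not charged by its compensator. Hence an inequality which holds for $(t,D_t,\rho_t)$ at all times also holds a.e.\ for $(t,D_{t-}+K^D_t(\xi),\rho_{t-}+|\xi|)$. We use this without further comment.

The next lemma replaces any nondegeneracy assumption on the noise.

\begin{lem}\label{lem:nondeg}
For $t\ge0$ the maps $e^{t\bar B}$ and $e^{t\bar B^*}$ leave $S_d^+$ invariant. If $X_0\in S_d^{++}$, there is $c_*\in(0,\frac12]$ such that
\[
\E[\ind_{\Omega_0}X_t]\succeq c_*I_d
\]
for all $t\in[0,T]$ and all events $\Omega_0$ with $\PP(\Omega_0)\ge1-c_*$.
\end{lem}

\begin{proof}
By \eqref{eq:X}, localization and Gronwall's inequality, the process started at $x$ has mean $e^{t\bar B}x+\int_0^te^{s\bar B}\bar b\,ds$. This affine bijection of $S_d$ maps $S_d^+$ into itself. Scaling $x$ shows that so does $e^{t\bar B}$, and self-duality of the cone gives the same for $e^{t\bar B^*}$.

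The bijection is an open map, so $\E X_t\in S_d^{++}$ if $X_0\in S_d^{++}$. Hence $(t,y)\mapsto\E[(y^\top X_ty)\wedge1]$ is positive on $[0,T]\times\{y\in\R^d:y^\top y=1\}$. It is continuous because $X$ is stochastically continuous. If $2c_*$ is its minimum, then $\E[\ind_{\Omega_0}y^\top X_ty]\ge2c_*-c_*$.
\end{proof}

\section{Solvability and uniqueness of quadratic FBSDEs}\label{sec:main}

We begin with an example which shows that uniqueness requires a growth condition. Let $d=1$, $O=0$ and $X=\beta^2$, where $\beta$ is a Brownian motion started at $1$. Then $dX_t=dt+2\sqrt{X_t}\,dW_t$ with $dW=\sgn(\beta)d\beta$. The BSDE
\begin{equation}\label{eq:ex}
Y_t=0-\int_t^TZ_s\,dW_s+\int_t^T\tfrac12Z_s^2\,ds
\end{equation}
has the affine solution $Y=0$.

To find another one, take times $0=t_0<t_1<\dots\uparrow T$ and events $E_j\in\mathcal F_{t_{j+1}}$ of positive probability. Suppose that $E_j$ is independent of $\mathcal F_{t_j}$ and that $\PP(\bigcap_jE_j)=0$. Put $\Xi_0=1$, $\Xi_T=0$ and
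\begin{equation}\label{eq:Xi}
\Xi_t=\Xi_{t_j}\frac{\PP(E_j\mid\mathcal F_t)}{\PP(E_j)}\le\prod_{i\le j}\frac1{\PP(E_i)},\qquad t\in[t_j,t_{j+1}].
\end{equation}
Each stopped process $\Xi^{t_j}$ is a bounded martingale, and $\Xi$ vanishes from some random $t_j$ on. Thus $\Xi$ is a nonnegative local martingale on $[0,T]$. With the choice
\begin{equation}\label{eq:Ej}
E_j=\Big\{\beta_{t_{j+1}}-\beta_{t_j}\ge2^j,\ \min_{t_j\le s\le t_{j+1}}(\beta_s-\beta_{t_j})>-2^{j-1}\Big\},
\end{equation}
It\^o's formula shows that $Y=\log(1+\Xi)$ is a second solution of \eqref{eq:ex}. We shall see that it can be made to grow only slightly faster than $X$.

\bigskip

We now turn to the general equation
\begin{equation}\label{eq:bsde}
\begin{split}
Y_t&=\Tr(uX_T)+\Tr(aO_T)+v+\int_t^Tf(s,X_s,Y_s,Z_s,K_s)ds\\
&\quad-\int_t^T\langle Z_s,d\mathbf W_s\rangle-\int_t^T\!\!\int K_s(\xi)\,\tilde\mu(ds,d\xi),
\end{split}
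\end{equation}
where $u\in S_d$, $a\in M_d$ and $v\in\R$. The $d\times2d$ matrix $Z$ collects the two integrands called $Z$ and $\hat Z$ in \cite{r14}. With the $d\times3d$ matrix $\zeta=(z,\sqrt x)$, the generator is
\begin{equation}\label{eq:f}
\begin{split}
f(t,x,y,z,k)&=\Tr(\zeta c(t)\zeta^\top)+c_y(t)y+c_0(t)\\
&\quad+\int g(t,x,y,z,k(\xi))\,m(d\xi)+\int g_M(t,k(\xi))\,M(x,d\xi),\\
g(t,x,y,z,r)&=\Tr(\zeta G(t,r)\zeta^\top)+g_y(t,r)y+g_0(t,r).
\end{split}
\end{equation}
Here $c$ and $G$ take values in $S_{3d}$, the other coefficients are real, and all are continuous. Every term of the generator in \cite[Theorem 3.3]{r14} is of this form.

\begin{defn}
A solution of \eqref{eq:bsde} is an It\^o process $Y$, with $Z=Z^Y$ and $K=K^Y$, such that the integrals in \eqref{eq:f} converge absolutely a.e.\ and \eqref{eq:bsde} holds.
\end{defn}

Our standing regularity assumption is the following.
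\begin{itemize}
\item[\bf(A2)] The functions $G,g_y,g_0,g_M$ vanish at $r=0$ and are Lipschitz in $r\in[-s,s]$ with constant $L(s)$, uniformly in $t$. The function $L$ is nondecreasing and
\[
\int_{|\xi|>1}|\xi|\,L(R|\xi|)\,n(d\xi)<\infty\quad\text{for all }R>0 .
\]
If $n$ is infinite, then $L(s)=O(s)$ as $s\downarrow0$.
\end{itemize}
By (A1) and (A2) the measure $L(R|\xi|)n(d\xi)$ is finite and has a finite first moment. If $n$ is finite and the coefficients are globally Lipschitz, nothing beyond (A1) is required of the jumps. We also use one of the following two conditions.
\begin{itemize}
\item[\bf(A3)] The function $g$ does not depend on $(y,z)$, and the maps $r\mapsto r+g(t,x,r)$ and $r\mapsto r+g_M(t,r)$ are nondecreasing.
\item[\bf(A4)] There is a concave nondecreasing $\omega:\R_+\to\R_+$ such that, for all $R>0$,
\[
\int_1^\infty\frac{\omega(r)}{r^2}dr=\infty,\qquad\int_{|\xi|>1}|\xi|\,e^{\omega(|\xi|)}(1+L(R|\xi|))\,n(d\xi)<\infty .
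\]
\end{itemize}
Condition (A3) is the usual monotonicity condition. In (A4) one may take, for instance, $\omega(r)=\varepsilon r$ or $\omega(r)=\varepsilon r/\log(e^2+r)$ with any $\varepsilon>0$.

For $U\in S_d$ let $c^U(t)=c(t)+\int G(t,\Tr(U\xi))m(d\xi)$, and define $c_y^U$ and $c_0^U$ in the same way from $g_y$ and $g_0$. With $\Phi=(2\Gamma\Sigma^\top,\sigma^\top A^\top,I_d)$, the generalized Riccati system for $(\Gamma,A,w)\in S_d\times M_d\times\R$ reads
\begin{equation}\label{eq:ric}
\begin{split}
-\Gamma'&=\Phi c^\Gamma\Phi^\top+c_y^\Gamma\Gamma+\bar B^*(\Gamma)+\tfrac12(Ao_2+o_2^\top A^\top)+\int g_M(t,\Tr(\Gamma\xi))\,\bar\mu(d\xi),\\
-A'&=c_y^\Gamma A,\\
-w'&=c_y^\Gamma w+c_0^\Gamma+\Tr(\Gamma\bar b)+\Tr(Ao_1),
\end{split}
\end{equation}
with terminal value $(u,a,v)$ at $T$. By (A2) the right hand side is continuous and locally Lipschitz in the unknowns. So either there is a unique solution on $[0,T]$, or the maximal solution lives on $(t_*,T]$ for some $t_*\ge0$ and is unbounded there. Wherever it exists we define
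\begin{equation}\label{eq:sol}
\begin{split}
Y^*_t&=\Tr(\Gamma(t)X_t)+\Tr(A(t)O_t)+w(t),\\
Z^*_t&=\sqrt{X_t}\,\big(2\Gamma(t)\Sigma^\top,\ \sigma^\top(t)A^\top(t)\big),\qquad K^*_t(\xi)=\Tr(\Gamma(t)\xi).
\end{split}
\end{equation}

\begin{rmk}
In \cite{r14} the coefficient of $O$ is the constant $a$. It has to vary in time when $f$ depends on $y$, and this is the reason for the second equation in \eqref{eq:ric}.
\end{rmk}

Our main result is as follows.

\begin{thm}\label{thm:main}
Let {\rm(A1)} and {\rm(A2)} hold, let $X_0\in S_d^{++}$, and consider one of the following two situations.
\begin{itemize}
\item[(a)] {\rm(A3)} holds, and $\mathcal S$ is the set of solutions of \eqref{eq:bsde} with $|Y|\le\Lambda\rho$ for some constant $\Lambda$.
\item[(b)] {\rm(A4)} holds, and $\mathcal S$ is the set of solutions of \eqref{eq:bsde} with $|Y|\le\Lambda\rho$ and $|K(\xi)|\le\Lambda|\xi|$ for some constant $\Lambda$.
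\end{itemize}
Then $\mathcal S$ is nonempty if and only if \eqref{eq:ric} has a solution on $[0,T]$. If \eqref{eq:ric} has a solution on $[0,T]$, then \eqref{eq:sol} is the only element of $\mathcal S$, and this holds for every $X_0\in S_d^+$.
\end{thm}

\subsection{Barriers and proof of the main theorem}

We first record a maximum principle. For $\gamma>0$ put
\[
J_\gamma(k)=\frac{e^{\gamma k}-1-\gamma k}{\gamma}\ \ge0 .
\]

\begin{lem}\label{lem:max}
Let $D$ be an It\^o process on $[t_1,t_2]$ which is bounded above, with $D_{t_2}\le0$. Suppose that for some constants $\eta\ge0$ and $\gamma>0$
\[
f^D\le\eta+\frac\gamma2\|Z^D\|^2+\int J_\gamma(K^D)\,d\nu\qquad\text{on }\{D_->0\}.
\]
Then $D_t\le\eta(t_2-t)$ for all $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
Fix $t$ and let $\tau=\inf\{s\ge t:D_s\le0\}\wedge t_2$. On $(t,\tau]$ the function $K^D$ is bounded above, so $e^{\gamma K^D}-1$ is integrable. By It\^o's formula $U_s=\exp(\gamma D_s+\gamma\eta(s-t))$ has there the drift
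\[
\gamma U\Big(\eta-f^D+\frac\gamma2\|Z^D\|^2+\int J_\gamma(K^D)\,d\nu\Big)\ge0 .
\]
Being bounded, $U^\tau$ is a submartingale. As $D_\tau\le0$, we get $e^{\gamma D_t}\le e^{\gamma\eta(t_2-t)}$.
\end{proof}

Suppose that \eqref{eq:ric} has a solution on $[t_0,T]$. Then \eqref{eq:sol} solves the BSDE on this interval. This is the computation of \cite{r14}: we have $(Z^*,\sqrt X)=\sqrt X\Phi$, hence
\[
f(t,X,Y^*,Z^*,K^*)=\Tr(X\Phi c^\Gamma\Phi^\top)+c_y^\Gamma Y^*+c_0^\Gamma+\int g_M(t,\Tr(\Gamma\xi))M(X,d\xi).
\]
By \eqref{eq:X}, \eqref{eq:O} and \eqref{eq:ric} this is minus the drift of $Y^*$, and the martingale part of $Y^*$ has integrands $Z^*,K^*$.

For the next two lemmas fix $(Y,Z,K)\in\mathcal S$ and put $\delta=Y-Y^*$ on $[t_0,T]$. Choose $\Lambda\ge1$ such that $|\delta|\le\Lambda\rho$ and, in case (b), $|K^\delta(\xi)|\le\Lambda|\xi|$. Set
\[
R=8\Lambda+\max_{[t_0,T]}\|\Gamma\|,\qquad\ell(d\xi)=(1+L(R|\xi|))\,n(d\xi).
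\]
The measure $\ell$ has a finite first moment. If $|k(\xi)|\le R|\xi|$, then
\begin{equation}\label{eq:lip}
\begin{split}
&|f(t,X,y,z,k)-f(t,X,Y^*,Z^*,K^*)|\\
&\quad\le C\Big(|y-Y^*|+\sqrt\rho\,\|z-Z^*\|+\|z-Z^*\|^2\Big)\\
&\qquad+C\int|k-K^*|(\xi)\,L(R|\xi|)\,\big(\rho\,m(d\xi)+M(X,d\xi)\big).
\end{split}
\end{equation}
To see this, first replace $(y,z)$ by $(Y^*,Z^*)$, noting that the $m$-integrals of $G(t,k(\xi))$ and $g_y(t,k(\xi))$ are bounded. Then replace $k$ by $K^*$. Both steps use $|Y^*|+\|Z^*\|^2+|X|\le C\rho$. Note that $\rho m+M(X,\cdot)\le\rho n$.

For a function $\psi(t,r)$ define
\[
\HH\psi=\psi+r(\psi_r+\psi_{rr}^+)+r\int\big(\psi(t,r+|\xi|)-\psi(t,r)\big)\ell(d\xi)+\iota\,r(\psi\wedge1),
\]
where $\iota=0$ in case (a) and $\iota=1$ in case (b).

\begin{lem}\label{lem:comp}
There is a constant $C_0$ with the following property. Let $t_0\le t_1<t_2\le T$ and $\delta_{t_2}=0$. Let $\psi\in C^{1,2}([t_1,t_2]\times[1,\infty))$ satisfy, for some $N\ge1$,
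\begin{equation}\label{eq:barrier}
\psi\ge0,\qquad0\le\psi_r\le8\Lambda,\qquad-\psi_t\ge C_0\HH\psi,\qquad\psi(t,r)\ge\Lambda r\ \text{ for }r\ge N .
\end{equation}
Then $|\delta_t|\le\psi(t,\rho_t)$ for all $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $\psi$ or $N$, while $C_N$ may depend on $N$. Let $V_t=\psi(t,\rho_t)$. It\^o's formula and \eqref{eq:rho} give
\begin{equation}\label{eq:V}
\begin{gathered}
-f^V\le\psi_t+C\HH\psi,\qquad\sqrt\rho\,\|Z^V\|+\|Z^V\|^2\le C\rho\,\psi_r,\\
0\le K^V(\xi)=\psi(t,\rho_-+|\xi|)-\psi(t,\rho_-)\le8\Lambda|\xi| .
\end{gathered}
\end{equation}
Fix $s\in[t_1,t_2)$ and let $\Theta$ be the essential supremum of $\sup_{s\le t\le t_2}(|\delta_t|-V_t)^+$. Then $\Theta\le\Lambda N$. Put $D=\delta-V$. On $\{D_->0\}$ we have $\rho_-\le N$.

We claim that, if $C_0$ is large enough, then for each $\varepsilon>0$ there is $\gamma>0$ with
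\begin{equation}\label{eq:claim}
f^D\le C_N\Theta+\varepsilon+\frac\gamma2\|Z^D\|^2+\int J_\gamma(K^D)\,d\nu\qquad\text{on }\{D_->0\},\ t\in[s,t_2].
\end{equation}
Here $C_N$ is independent of $s$ and $\varepsilon$.

Granting this, Lemma \ref{lem:max} yields $\delta-V\le C_N\Theta(t_2-s)$ on $[s,t_2]$. The same bound holds for $-\delta-V$, because the generator $-f(t,x,-y,-z,-k)$ satisfies the same assumptions as $f$. Hence $\Theta=0$ if $t_2-s<1/C_N$. We have only used $|\delta_{t_2}|\le V_{t_2}$, so finitely many repetitions prove the lemma.

\emph{Proof of \eqref{eq:claim} in case (b).} We have $|\delta|\le V+\Theta$ before and after a jump. Therefore
\[
|K^\delta(\xi)|\le K^V(\xi)+2\Theta+\big(2V_-\wedge\Lambda|\xi|\big).
\]
The measure $L(R|\xi|)n(d\xi)$ is finite with finite first moment, so the integral of the last term against it is at most $C(V_-\wedge1)$. We insert this and $Z^\delta=Z^V+Z^D$ into \eqref{eq:lip} and use \eqref{eq:V}. On $\{D_->0\}$ we obtain
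\[
f^D=f^\delta-f^V\le\psi_t+C\HH\psi+C_N\big(\Theta+\|Z^D\|+\|Z^D\|^2\big).
\]
For $C_0\ge C$ the first two terms have a nonpositive sum, and Young's inequality gives \eqref{eq:claim}.

\emph{Proof of \eqref{eq:claim} in case (a).} Let $\bar Y=Y^*+V$, with integrands $\bar Z,\bar K$. Then $|\bar K(\xi)|\le R|\xi|$. By \eqref{eq:lip} and \eqref{eq:V},
\[
f(t,X,\bar Y,\bar Z,\bar K)-f(t,X,Y^*,Z^*,K^*)-f^V\le\psi_t+C\HH\psi\le0
\]
for $C_0\ge C$. Hence $f^D\le f(t,X,Y,Z,K)-f(t,X,\bar Y,\bar Z,\bar K)$. On $\{D_->0\}$ the first line of \eqref{eq:f} contributes at most $C_N(\Theta+\|Z^D\|+\|Z^D\|^2)$ to this difference, and Young's inequality applies as before.

It remains to treat the two integrals. On $\{D_->0\}$ we have $K^D\le\Theta$ and $\nu(X_-,\cdot)\le Nn$. Let $\mathsf g$ be either $g(t,X,\cdot)$ or $g_M(t,\cdot)$, and put
\[
\Delta(k)=\mathsf g(\bar K(\xi)+k)-\mathsf g(\bar K(\xi)).
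\]
By (A3) the function $k+\Delta(k)$ is nondecreasing. It suffices to show that, for large $\gamma$,
\begin{equation}\label{eq:Delta}
\Delta(k)\le J_\gamma(k)+h(\xi)\quad\text{for all }k\le\Theta,
\end{equation}
with a deterministic $h\ge0$ such that $\int h\,dn$ is as small as we please. We use that $J_\gamma(k)\ge-k-1/\gamma$, and that $J_\gamma(k)/k^2$ is increasing with value $\gamma/2$ at $0$.

Suppose first that $n$ is infinite, and consider small $\xi$. By (A2) there is $C'\ge1$ with $|\Delta(k)|\le C'(|\xi|+|k|)|k|$ for $|\xi|\le1$ and $-1\le k\le\Theta$. Let $\eta=1/(4C')$, $\gamma\ge2/\eta$ and $|\xi|\le\varepsilon_0\le\eta$. For $-\eta\le k\le\Theta$ we have
\[
J_\gamma(k)\ge k^2J_\gamma(-\eta)/\eta^2\ge2C'k^2,\qquad\text{so}\qquad\Delta(k)\le J_\gamma(k)+C'|\xi|^2 .
\]
For $k<-\eta$ monotonicity gives
\[
\Delta(k)\le\Delta(-\eta)-\eta-k\le-\eta/2-k\le J_\gamma(k).
\]
So \eqref{eq:Delta} holds on $\{|\xi|\le\varepsilon_0\}$ with $h=C'|\xi|^2$. We fix $\varepsilon_0>0$ so that this has a small integral. If $n$ is finite, we take $\varepsilon_0=0$.

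On $\{|\xi|>\varepsilon_0\}$ the measure $n$ is finite and $L'(\xi)=(N+1)L(R|\xi|+\Theta)$ is integrable. We have $\Delta(k)\le-k$ for $k\le0$, and $\Delta(k)\le L'(\xi)k$ for $0\le k\le\Theta$. Hence \eqref{eq:Delta} holds there with
\[
h=\frac1\gamma+\Big(\Theta L'\wedge\frac{L'^2}{2\gamma}\Big).
\]
Its integral tends to $0$ as $\gamma\to\infty$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:barrier}
There is $h_0>0$ such that on every interval $[t_1,t_2]$ of length at most $h_0$ there are functions $\psi^j$ which satisfy \eqref{eq:barrier}, with $N$ depending on $j$, and tend to $0$ pointwise.
\end{lem}

\begin{proof}
We take $\psi^j=2\Lambda e^{\kappa(t_2-t)}\varphi$ and $h_0=(\log2)/\kappa$. It is enough to find $\kappa>0$, independent of $j$ and of the interval, and functions $\varphi=\varphi^j\to0$ with
\[
\varphi\ge0,\qquad0\le\varphi_r\le2,\qquad\kappa\varphi-\varphi_t\ge C_0\HH\varphi,\qquad\varphi\ge r/2\ \text{ for large }r .
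\]

\emph{Case (a).} Let
\[
\varphi(r)=\varepsilon_jr+\frac{r^2}{r+j},\qquad\varepsilon_j=\frac1j+\int\Big(|\xi|\wedge\frac{|\xi|^2}j\Big)\ell(d\xi).
\]
Then $\varepsilon_j\to0$, and we only consider $j$ with $\varepsilon_j\le1$. The function $r^2/(r+j)$ has first derivative in $[0,1]$ and second derivative in $[0,2/j]$. Thus $r\varphi_r\le2\varphi$, $r\varphi_{rr}\le2\varphi$ and
\[
\varphi(r+s)-\varphi(r)\le s\varphi_r(r)+\big(s\wedge(s^2/j)\big),\qquad s\ge0 .
\]
Hence $\HH\varphi\le C_1\varphi$ with $C_1$ independent of $j$, and $\kappa=C_0C_1$ works.

\emph{Case (b).} Replace $\omega$ by a small multiple of
\[
r\mapsto\int_0^1\!\!\int_0^1\big(\omega(r+1+s+s')-\omega(1+s+s')\big)ds\,ds' .
\]
This preserves (A4). So we may assume that $\omega$ is $C^2$ with $\omega(0)=0$ and $0<\omega'\le1$. Integration by parts gives $\int_1^\infty\omega'(r)r^{-1}dr=\infty$. Therefore the solution of
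\[
q'=\kappa q/\omega'(q),\qquad q(t_1)=j,
\]
does not explode. It satisfies $q'\ge\kappa q$. With $S(s)=1/(1+e^{-s})$ put
\[
\theta(t,r)=S\big(\omega(r)-\omega(q(t))\big),\qquad\varphi(t,r)=\log\big(1+e^{r-q(t)}\big)+\theta(t,r).
\]
Then $0\le\varphi_r\le2$ and $\varphi\ge r-q(t_2)$, and $\varphi\to0$ as $j\to\infty$.

For $r\le q$ we have $r-q\le\omega(r)-\omega(q)\le0$. Hence $S(r-q)\le\theta\le\frac12$ and $\log(1+e^{r-q})\le2\theta$. For $r>q$ we have $\theta\ge\frac12$. Since $|S''|\le S'\le S$ and $\omega''\le0$, it follows that everywhere
\[
\varphi_r\le3\theta,\qquad\varphi_{rr}\le3\theta,\qquad\varphi\wedge1\le3\theta .
\]
As $\omega$ is subadditive, $\theta(t,r+s)\le e^{\omega(s)}\theta(t,r)$ for $s\ge0$. Thus
\[
\varphi(t,r+s)-\varphi(t,r)\le3se^{\omega(s)}\theta(t,r).
\]
By (A4) we conclude that $\HH\varphi\le C_1(\varphi+r\theta)$, with $C_1$ independent of $j$ and $\kappa$.

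On the other hand
\[
-\varphi_t=q'S(r-q)+\kappa q\,\theta(1-\theta).
\]
For $r\le q$ this is at least $\kappa r\theta/2$. For $r>q$ it is at least $\kappa q/2$, while $\varphi\ge r-q$. In both cases $\kappa\varphi-\varphi_t\ge\frac\kappa2(\varphi+r\theta)$, so $\kappa=2C_0C_1$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:ric} has a solution on $[t_0,T]$ and let $(Y,Z,K)\in\mathcal S$. Since $\delta_T=0$, Lemmas \ref{lem:comp} and \ref{lem:barrier} give $\delta=0$ on $[(T-h_0)\vee t_0,T]$. After finitely many such steps $\delta=0$ on $[t_0,T]$. Comparing continuous martingale parts and jumps, we get $Z=Z^*$ and $K=K^*$ there. If $t_0=0$, then \eqref{eq:sol} belongs to $\mathcal S$, and the last assertion of the theorem follows.

Conversely, let $X_0\in S_d^{++}$ and $(Y,Z,K)\in\mathcal S$. Assume that the maximal solution of \eqref{eq:ric} lives on $(t_*,T]$ and is unbounded. By the first part $(Y,Z,K)$ equals \eqref{eq:sol} on $(t_*,T]$. Choose $N$ so large that
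\[
\Omega_0=\Big\{\sup_{t\le T}\rho_t\le N,\ \int_0^T\|Z_t\|^2dt\le N\Big\}
\]
has probability at least $1-c_*$. Taking expectations on $\Omega_0$, as in Jeulin's lemma \cite{j80}, we obtain from Lemma \ref{lem:nondeg}
\begin{equation}\label{eq:L2}
4c_*\int_{t_*}^T\|\Gamma(t)\Sigma^\top\|^2dt\le\E\Big[\ind_{\Omega_0}\int_0^T\|Z_t\|^2dt\Big]\le N .
\end{equation}

Next, $|Y|\le\Lambda\rho$ implies $|K_t(\xi)|\le\Lambda(2\rho_{t-}+|\xi|)$ a.e. Lemma \ref{lem:nondeg} also gives $\E[\ind_{\Omega_0}\nu(X_t,\cdot)]\ge c_*n$. Therefore
\[
|\Tr(\Gamma(t)\xi)|\le\Lambda(2N+|\xi|)
\]
for a.e.\ $t$ and $n$-a.e.\ $\xi$. By continuity this holds for all $t\in(t_*,T]$ and all $\xi$ in the support of $n$. The support contains a basis of its linear span. Hence $|\Tr(\Gamma(t)\xi)|\le C|\xi|$ on the support, uniformly in $t$.

By (A2) the functions $c^\Gamma$, $c_y^\Gamma$, $c_0^\Gamma$ and the last integral in the equation for $\Gamma$ are thus bounded on $(t_*,T]$. Then $A$ is bounded, and
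\[
\|\Gamma'\|\le C\big(1+\|\Gamma\|+\|\Gamma\Sigma^\top\|^2\big).
\]
By \eqref{eq:L2} and Gronwall's inequality $\Gamma$ is bounded, and then so is $w$. This is a contradiction.
\end{proof}

\subsection{The continuous case}

If $m=\mu=0$, all of (A1)--(A4) hold trivially, and the class $\mathcal S$ can be enlarged. Let $p:\R_+\to[1,\infty)$ be nondecreasing. We write $\mathcal S_p$ for the set of solutions with $|Y|\le\Lambda\rho\,p(\rho)$ for some constant $\Lambda$.

\begin{thm}\label{thm:cont}
Let $m=\mu=0$ and $X_0\in S_d^{++}$.
\begin{itemize}
\item[(i)] If $\int_1^\infty\frac{dr}{rp(r)}=\infty$, then Theorem \ref{thm:main} holds with $\mathcal S_p$ in place of $\mathcal S$.
\item[(ii)] If $\int_1^\infty\frac{dr}{rp(r)}<\infty$, then \eqref{eq:ex} has a nonzero solution in $\mathcal S_p$.
\item[(iii)] Suppose that the upper left $2d\times2d$ block of $c(t)$ is positive definite for all $t$. Then \eqref{eq:bsde} has a solution, of whatever growth, if and only if \eqref{eq:ric} has a solution on $[0,T]$. In this case every solution satisfies $Y\ge Y^*$.
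\end{itemize}
\end{thm}

\begin{proof}
For (i) and (iii) let \eqref{eq:ric} have a solution on $[t_0,T]$. We remove the term $c_yy$ by setting $\delta_t=\exp(\int_0^tc_y(s)ds)(Y_t-Y_t^*)$. Then
\[
|f^\delta|\le C\big(\sqrt\rho\,\|Z^\delta\|+\|Z^\delta\|^2\big).
\]

(i) After multiplying $p$ by a constant we have $|\delta|\le\rho\,p(\rho)$. Let $a_j(t)$ be the essential supremum of $|\delta_t|\ind_{\{\rho_t\le4^j\}}$. Put $r=4^j$, $P=4p(4r)$ and $h_j=1/(\kappa P)$. For $t_0\le s\le t\le T$ with $t-s\le h_j$ consider
\[
\psi(s,x)=\log\Big(1+\exp\big(P(x-3r+\kappa rP(t-s))\big)\Big).
\]
Then $\psi(s,4r)\ge4rp(4r)$, and $\psi(s,x)\le e^{-r}$ for $x\le r$. Let $S\in(0,1)$ denote the logistic function evaluated at the exponent. For $x\le4r$ we have
\[
-\psi_s=\kappa rP^2S,\qquad x(\psi_x+\psi_x^2+\psi_{xx})\le12rP^2S .
\]
Hence we can choose $\kappa$, independently of $j$, so that $D=\pm\delta-\psi(\cdot,\rho)-a_{j+1}(t)$ satisfies
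\[
f^D\le C_j\big(\|Z^D\|+\|Z^D\|^2\big)\qquad\text{on }\{\rho\le4r\}.
\]
On the event $\{\rho_s\le r\}$, stop $D$ at the first time after $s$ at which $\rho=4r$, or at $t$. The stopped process is bounded above and its final value is nonpositive. Lemma \ref{lem:max} applies with every $\eta>0$ and gives
\[
a_j(s)\le a_{j+1}(t)+e^{-4^j}.
\]
The integral condition means that $\sum_jh_j=\infty$. Starting from any $s$ and $j$, we therefore reach $T$ in finitely many steps, and $a_i(T)=0$ for all $i$. So $a_j(s)\le\sum_{i\ge j}e^{-4^i}$. As $a_j(s)$ is nondecreasing in $j$, it vanishes. This proves uniqueness on $[t_0,T]$. The converse follows from \eqref{eq:L2} and Gronwall's inequality as before.

(ii) Now $\sum_j1/p(4^{j-1})<\infty$. Choose the times in \eqref{eq:Xi} so that $h_j=t_{j+1}-t_j$ is proportional to $1/p(4^{j-1})$, and use the events \eqref{eq:Ej}. By the reflection principle
\[
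\PP(E_j)=\PP\big(2^j\le\beta_{h_j}-\beta_0<2^{j+1}\big)\ge(2\pi T)^{-1/2}e^{-2\cdot4^j/h_j}\ge e^{-C4^j/h_j}.
\]
If $t\in[t_j,t_{j+1}]$ and $\Xi_t>0$, then $\beta_{t_j}\ge2^j$ and $\beta_t\ge2^{j-1}$, so that $\rho_t\ge4^{j-1}$. By \eqref{eq:Xi},
\[
0\le\log(1+\Xi_t)\le\log2+C\sum_{i\le j}4^ip(4^{i-1})\le C\rho_t\,p(\rho_t).
\]

(iii) Let $Y$ be any solution. There is $\gamma>0$ with $f^\delta\ge\frac\gamma2\|Z^\delta\|^2-C\sqrt\rho\,\|Z^\delta\|$. Hence $U=1-e^{\gamma\delta}\le1$ satisfies $f^U\le C\sqrt\rho\,\|Z^U\|$ and $U_T=0$. Put $D=U-\varepsilon e^{\kappa(T-t)}\rho$, with $\kappa$ large and independent of $\varepsilon$. By \eqref{eq:rho} we get $f^D\le C\sqrt\rho\,\|Z^D\|$, and $\rho\le1/\varepsilon$ on $\{D>0\}$. Lemma \ref{lem:max} gives $D\le0$. Letting $\varepsilon\downarrow0$ we find $Y\ge Y^*$ on $[t_0,T]$.

Assume now that the solution of \eqref{eq:ric} is unbounded on $(t_*,T]$. The function $A$ is bounded, and completing the square gives $\Phi c\Phi^\top\succeq-CI_d$. Thus
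\[
-\Gamma'\succeq c_y\Gamma+\bar B^*(\Gamma)-CI_d .
\]
By variation of constants and Lemma \ref{lem:nondeg}, $\Gamma\succeq-C'I_d$ for some $C'$. Since $b\in S_d^+$, also $w$ is bounded below. Choose $N$ such that $\Omega_0=\{\sup_t(\rho_t+|Y_t|)\le N\}$ has probability at least $1-c_*$. On $\Omega_0$ the inequality $Y\ge Y^*$ yields $\Tr((\Gamma(t)+C'I_d)X_t)\le C$. Taking expectations, we get $c_*\Tr(\Gamma(t)+C'I_d)\le C$. So $\Gamma$ and $w$ are bounded, a contradiction.
\end{proof}

\subsection{Sharpness in the presence of jumps}

In this subsection $d=1$, $O=0$, the terminal value is $0$, and $X$ is constant between its jumps. The affine solution will always be $Y=0$. We first show that (A4) is the exact borderline when monotonicity fails.

\begin{thm}\label{thm:tails}
Let $\lambda$ be a probability measure on $[1,\infty)$ with finite second moment. Let $X_0>0$, $m=0$, $M(x,d\xi)=x\lambda(d\xi)$ and
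\[
f(x,k)=-2\int k(\xi)\,M(x,d\xi).
\]
Then $Y=0$ is the only solution with $|Y|\le\Lambda\rho$ and $|K(\xi)|\le\Lambda\xi$ for some $\Lambda$ if and only if {\rm(A4)} holds. If {\rm(A4)} fails, there are infinitely many solutions with $|Y|\le1$ and $|K|\le2$.
\end{thm}

\begin{proof}
Conditions (A1) and (A2) hold with $L\equiv2$, so sufficiency follows from Theorem \ref{thm:main}. Suppose that (A4) fails. Define
\[
H(s)=1-\log\lambda([s,\infty))\in[1,\infty],\qquad\omega(r)=\frac18\inf_{s>0}H(s)\Big(1+\frac rs\Big).
\]
The function $\omega$ is finite, concave and nondecreasing, and $2\omega\le H/2$. Since $\lambda\{\xi:\lambda([\xi,\infty))\le x\}\le x$, we have $\int e^{H/2}d\lambda\le2\sqrt e$. By the Cauchy--Schwarz inequality $\int\xi e^{\omega(\xi)}\lambda(d\xi)<\infty$. As (A4) fails, $\int_1^\infty\omega(r)r^{-2}dr<\infty$, that is, $\sum_j2^{-j}\omega(2^j)<\infty$. So there are $s_j>0$ with
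\begin{equation}\label{eq:sum}
\sum_jH(s_j)\big(2^{-j}+s_j^{-1}\big)<\infty .
\end{equation}
In particular $s_j\to\infty$, and $\lambda$ has unbounded support.

Read forward in time, the BSDE is
\[
dY_t=\int K_t(\xi)\,\mu^X(dt,d\xi)+X_t\int K_t(\xi)\,\lambda(d\xi)\,dt .
\]
We choose $K$ so that $Y$ reaches $0$ before $T$, and we put $Y=K=0$ from then on. The construction proceeds in rounds. A round with threshold $s$ starts from $X=x$ and $Y=y$, where $0<|y|\le1$. It ends when $X$ jumps or $Y$ reaches $0$. With $\pi_s=\lambda([s,\infty))$ it has two phases.
\begin{itemize}
\item[(1)] For a time $x^{-1}\log(1/\pi_s)$ take $K=-Y_-$. Then $Y'=-xY$, so that $|Y|\le\pi_s$ at the end of the phase.
\item[(2)] Afterwards take $K(\xi)=-Y_--\sgn(y)\ind_{\{\xi\ge s\}}$. Then $|Y|'\le-x\pi_s$, so that $Y$ reaches $0$ within time $1/x$.
\end{itemize}
A round thus lasts at most $H(s)/x$. It ends with $Y=0$, unless a jump of size at least $s$ occurs in phase (2). In that case $|Y|=1$, and we start a new round.

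Choose $j_0$ such that the sum in \eqref{eq:sum} over $j\ge j_0$ is less than $T/2$. Let $s=2^{j_0}$ and take any $Y_0$ with $0<Y_0\le1\wedge(X_0\pi_sT/2)$. The first round consists only of phase (2), with this threshold, and lasts at most $T/2$. Every later round starts in some interval $[2^j,2^{j+1})$ with $j\ge j_0$, and then uses the threshold $s_j$. At most $1+2^j/s_j$ rounds start in this interval, and each lasts at most $2^{-j}H(s_j)$. So the total time is less than $T$. As $X$ has finitely many jumps on $[0,T]$, there are finitely many rounds, and $Y_T=0$.
\end{proof}

For example, if $-\log\lambda([r,\infty))\sim r/(\log r)^\vartheta$ as $r\to\infty$, then uniqueness holds exactly when $\vartheta\le1$.

The remaining restrictions in Theorem \ref{thm:main} cannot be dropped either.

\begin{prop}\label{prop:sharp}
Let $M=0$ and $f(k)=\int g_0(k(\xi))\,m(d\xi)$.
\begin{itemize}
\item[(i)] Let $g_0(r)=e^r-1-r$ and let $p\ge1$ be nondecreasing. Let $m$ give mass $\exp(-2^jp(2^j))$ to the point $2^j$, for $j\ge0$. Then there is a nonzero solution with $|Y|\le C\rho\,p(\rho)$.
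\item[(ii)] Let $g_0(r)=-r^3$, let $m$ be the unit mass at $1$, and let $X_0$ be large. Then there is a nonzero solution with $|Y|\le\rho$.
\item[(iii)] Let $g_0(r)=-r$ and let $m$ be infinite with $\int\xi\,m(d\xi)<\infty$. Then there is a nonzero bounded solution.
\end{itemize}
\end{prop}

\begin{proof}
(i) In \eqref{eq:Xi} take $t_{j+1}-t_j=2^{-j-1}T$, and let $E_j$ be the event that a jump of size $2^j$ occurs in $(t_j,t_{j+1}]$. Then $-\log\PP(E_j)\le C2^jp(2^j)$. If $t\in[t_j,t_{j+1}]$ and $\Xi_t>0$, then $\rho_t\ge2^j$. So $Y=\log(1+\Xi)$ satisfies the bound, and it solves the BSDE by It\^o's formula.

(ii) The equation reads $dY=K\,dX+(K^3-K)dt$. Start from $Y_0=1$ and take $K=-Y_--\sgn(Y_-)(X_-+2)$ until $Y$ reaches $0$, and $K=0$ afterwards. While $X=x$, the process $|Y|$ decreases at speed at least $\frac34(x+2)^3$. After a jump $|Y|=X+1=\rho$. So $Y$ reaches $0$ within time $\sum_{i\ge0}2(X_0+i+2)^{-2}$, which is less than $T$ for large $X_0$.

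(iii) The equation reads $dY=\int K\,d\mu^X$. Take $t_j\uparrow T$ and $\varepsilon_j>0$ with $(t_{j+1}-t_j)\,m(\xi>\varepsilon_j)\ge1$. Let $Y_0=1$ and $K_t(\xi)=-Y_{t-}\ind_{\{\xi>\varepsilon_j\}}$ on $(t_j,t_{j+1}]$. Then $Y$ jumps to $0$ before $T$ almost surely.
\end{proof}

If $p$ is unbounded, example (i) satisfies (A1)--(A3). So linear growth is the optimal class in case (a). For $p\equiv1$ it shows that the integrability condition in (A2) is needed. In particular, our theorem does not cover exponential generators whose jumps have only some exponential moments, and its conclusion can fail for them. Example (ii) shows that the bound on $K$ is needed in case (b). Example (iii) shows that the condition $L(s)=O(s)$ is needed in case (a).

\section{Application to power utility in multivariate Heston models}\label{sec:app}

Let $m=\mu=0$, $O=0$ and $X_0\in S_d^{++}$. Following \cite[Section 4.3]{r14}, we consider $d$ assets with returns
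\[
dN_t=X_t\eta\,dt+\sqrt{X_t}\,dQ_t,\qquad Q=W\varrho+\sqrt{1-\varrho^\top\varrho}\;W'.
\]
Here $\eta,\varrho\in\R^d$ with $\varrho^\top\varrho\le1$, and $W'$ is a $d$-dimensional Brownian motion independent of $\mathbf W$. A strategy is a predictable process $\pi$ with $\int_0^T\pi^\top X\pi\,dt<\infty$, and its wealth is $\Pi^\pi=x\,\mathcal E(\int\pi^\top dN)$. For $x>0$ and $\gamma\in(0,1)$ let
\[
V(x)=\sup_\pi\E\big[(\Pi^\pi_T)^\gamma/\gamma\big].
\]
The associated BSDE has terminal value $0$ and generator
\[
f=\tfrac12\|z\|^2+\frac\gamma{2(1-\gamma)}\big\|\sqrt X\eta+z_1\varrho\big\|^2,
\]
where $z_1$ is the left half of $z$. The system \eqref{eq:ric} becomes $A=0$, $w(t)=\int_t^T\Tr(\Gamma(s)b)ds$ and
\begin{equation}\label{eq:power}
-\Gamma'=2\Gamma\alpha\Gamma+\bar B^*(\Gamma)+\frac\gamma{2(1-\gamma)}(\eta+2\Gamma\Sigma^\top\varrho)(\eta+2\Gamma\Sigma^\top\varrho)^\top,\quad\Gamma(T)=0 .
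\end{equation}
For Wishart processes the value function was computed in \cite{r14}, and B\"auerle and Li \cite{bl13} verify it under conditions on the parameters. The following criterion holds for every admissible $\alpha$ and $\bar B$.

\begin{thm}\label{thm:power}
The following are equivalent.
\begin{itemize}
\item[(i)] $V(x)<\infty$.
\item[(ii)] The BSDE has a solution.
\item[(iii)] The ODE \eqref{eq:power} has a solution on $[0,T]$.
\end{itemize}
In this case $V(x)=\frac{x^\gamma}\gamma\exp(\Tr(\Gamma(0)X_0)+w(0))$, and the strategy
\[
\pi^{opt}_t=\frac1{1-\gamma}\big(\eta+2\Gamma(t)\Sigma^\top\varrho\big)
\]
is optimal.
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) is Theorem \ref{thm:cont}(iii). For the rest we use the martingale optimality principle as in \cite{him05,r14}. Let $\Gamma$ exist on $[t_0,T]$. On this interval $L^\pi=(\Pi^\pi)^\gamma e^{Y^*}$ has the drift
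\[
-\tfrac12\gamma(1-\gamma)\,L^\pi\,\big\|\sqrt X(\pi-\pi^{opt})\big\|^2 .
\]
So $L^\pi$ is a positive local supermartingale.

If $\pi=\pi^{opt}$ on $[t_0,T]$, then $\mathcal M=L^\pi/L^\pi_{t_0}$ is a stochastic exponential whose integrands are bounded by $C\sqrt\rho$. Let $\tau_k=\inf\{t\ge t_0:\rho_t\ge k\}$. Under the probability measure with density $\mathcal M_{\tau_k\wedge T}$ the drift of $\rho$ is still at most $C\rho$. By Gronwall's inequality $\{\tau_k\le T\}$ has probability at most $C/k$ under this measure. Thus $\E\mathcal M_T\ge1-C/k$ for all $k$, and $\mathcal M$ is a martingale. With $t_0=0$ this shows that (iii) implies (i) and gives the stated formulas.

Finally let $\Gamma$ explode at $t_*\ge0$. Variation of constants and Lemma \ref{lem:nondeg} give $\Gamma\succeq0$ and $w\ge0$, so $\Tr\Gamma$ is unbounded on $(t_*,T]$. For $t>t_*$ take $\pi=0$ before $t$ and $\pi=\pi^{opt}$ afterwards. By Jensen's inequality and Lemma \ref{lem:nondeg},
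\[
V(x)\ge\frac{x^\gamma}\gamma\,\E\big[e^{Y^*_t}\big]\ge\frac{x^\gamma}\gamma\,e^{c_*\Tr\Gamma(t)} .
\]
Hence $V(x)=\infty$.
\end{proof}

\begin{rmk}
Condition (iii) is a real restriction, although the formula for $V$ is stated in \cite{r14} for every horizon. If $d=1$, $\bar B=0$, $\varrho=0$, $\alpha>0$ and $\eta\ne0$, then $\Gamma$ is a tangent function and $V(x)=\infty$ for large $T$. Infinite expected utility of this kind was observed in a Gaussian model by Kim and Omberg \cite{ko96}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bbp97} G.~Barles, R.~Buckdahn and E.~Pardoux. Backward stochastic differential equations and integral-partial differential equations. \emph{Stochastics Stochastics Rep.}, 60:57--83, 1997.

\bibitem{bl13} N.~B\"auerle and Z.~Li. Optimal portfolios for financial markets with Wishart volatility. \emph{J. Appl. Probab.}, 50:1025--1043, 2013.

\bibitem{bbk16} D.~Becherer, M.~B\"uttner and K.~Kentia. On the monotone stability approach to BSDEs with jumps: extensions, concrete criteria and examples. arXiv:1607.06644.

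\bibitem{bh08} P.~Briand and Y.~Hu. Quadratic BSDEs with convex generators and unbounded terminal conditions. \emph{Probab. Theory Related Fields}, 141:543--567, 2008.

\bibitem{br18} P.~Briand and A.~Richou. On the uniqueness of solutions to quadratic BSDEs with non-convex generators. arXiv:1801.00157.

\bibitem{cfmt11} C.~Cuchiero, D.~Filipovi\'c, E.~Mayerhofer and J.~Teichmann. Affine processes on positive semidefinite matrices. \emph{Ann. Appl. Probab.}, 21:397--463, 2011.

\bibitem{dl06} F.~Da Lio and O.~Ley. Uniqueness results for second-order Bellman--Isaacs equations under quadratic growth assumptions and applications. \emph{SIAM J. Control Optim.}, 45:74--106, 2006.

\bibitem{dhr11} F.~Delbaen, Y.~Hu and A.~Richou. On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47:559--574, 2011.

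\bibitem{dg26} S.~B.~Dro and E.~Gnabeyeu. On explicit solutions to a class of quadratic BSDEJs driven by affine Volterra processes with jumps and applications. arXiv:2604.01300.

\bibitem{emn16} N.~El Karoui, A.~Matoussi and A.~Ngoupeyou. Quadratic exponential semimartingales and application to BSDEs with jumps. arXiv:1603.06191.

\bibitem{fht20} S.~Fan, Y.~Hu and S.~Tang. On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions. arXiv:1905.12675.

\bibitem{fht26} S.~Fan, Y.~Hu and S.~Tang. Systems of quadratic BSDEs with unbounded terminal data. arXiv:2611.29271.

\bibitem{him05} Y.~Hu, P.~Imkeller and M.~M\"uller. Utility maximization in incomplete markets. \emph{Ann. Appl. Probab.}, 15:1691--1712, 2005.

\bibitem{i97} H.~Ishii. Comparison results for Hamilton--Jacobi equations without growth condition on solutions from above. \emph{Appl. Anal.}, 67:357--372, 1997.

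\bibitem{j80} T.~Jeulin. \emph{Semi-martingales et grossissement d'une filtration}. Lecture Notes in Math. 833, Springer, 1980.

\bibitem{km15} M.~Keller-Ressel and E.~Mayerhofer. Exponential moments of affine processes. \emph{Ann. Appl. Probab.}, 25:714--752, 2015.

\bibitem{ko96} T.~S.~Kim and E.~Omberg. Dynamic nonmyopic portfolio behavior. \emph{Rev. Financ. Stud.}, 9:141--161, 1996.

\bibitem{k00} M.~Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.}, 28:558--602, 2000.

\bibitem{m12} E.~Mayerhofer. Affine processes on positive semidefinite $d\times d$ matrices have jumps of finite variation in dimension $d>1$. \emph{Stochastic Process. Appl.}, 122:3445--3459, 2012.

\bibitem{r12} A.~Richou. Markovian quadratic and superquadratic BSDEs with an unbounded terminal condition. \emph{Stochastic Process. Appl.}, 122:3173--3208, 2012.

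\bibitem{r14} A.~Richter. Explicit solutions to quadratic BSDEs and applications to utility maximization in multivariate affine stochastic volatility models. \emph{Stochastic Process. Appl.}, 124:3578--3611, 2014. Statements and numbering refer to arXiv:1201.2877.

\bibitem{r06} M.~Royer. Backward stochastic differential equations with jumps and related non-linear expectations. \emph{Stochastic Process. Appl.}, 116:1358--1376, 2006.

\bibitem{t36} S.~T\"acklind. Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique. \emph{Nova Acta Soc. Sci. Upsal.} (4), 10:1--57, 1936.

\bibitem{wzf24} Y.~Wang, Y.~Zhang and S.~Fan. On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case. arXiv:2409.13463.

\end{thebibliography}

\end{document}
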